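\documentclass[11pt,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\theoremstyle{definition}
\newtheorem{mydef}{Definition}[section]
\newtheorem{rmk}[mydef]{Remark}
\newtheorem{notation}[mydef]{Notation}
\theoremstyle{plain}
\newtheorem{mythm}[mydef]{Theorem}
\newtheorem{lem}[mydef]{Lemma}
\newtheorem{pro}[mydef]{Proposition}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}

\newcommand{\T}{\mathbb{R}_{\max}}
\newcommand{\TE}{\mathbb{R}_{\max}\langle E\rangle}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\dn}{_{\downarrow}}

\begin{document}

\title{Minimal Witnesses and Closure Operators of Valuated Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{05B35, 14T10, 12K10, 06C10}
\keywords{Valuated matroid, closure operator, circuit, flat, geometric module}

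\begin{abstract}
We give a short proof of the theorem of Jun and Tolliver that valuated
matroids are cryptomorphic to a class of closure operators. The circuits are
recovered as the coordinatewise minimal witnesses to a closure relation, and
such a witness is found by lowering each coefficient once. As an application, we
give a short proof of their correspondence between simple valuated matroids and
geometric modules. The arguments apply without change to infinite ground sets.
\end{abstract}

\maketitle

\section{Introduction}

Valuated matroids were introduced by Dress and Wenzel \cite{DW}, and they are
the linear spaces of tropical geometry \cite{Speyer}. Several axiom systems for
matroids have valuated versions. In particular, Murota and Tamura \cite{MT}
found axioms for circuits and for vectors. Maclagan and Rinc\'on \cite{MR}
studied a valuated closure and asked for an axiom system based on it. Such a
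system was recently given by Jun and Tolliver \cite{JT}, and the purpose of this
paper is to simplify the proof of their theorem.

We write the tropical semifield $\T$ in semiring notation, so that $0$ stands
for $-\infty$ and $1$ for the real number zero. For a set $E$, let $\hat E$
consist of the formal multiples $ax$ with $a\in\T$ and $x\in E$, where all the
$0x$ are identified with one element $\zero$. We order $\hat E$ by putting
$ax\le bx$ when $a\le b$. A valuated matroid $M$ on $E$ has a closure operator
$\cl_M$ on $\hat E$, which sends a set to the smallest flat containing it
(Definition \ref{def: flat}). The main theorem of \cite{JT} is the following.

\begin{thma}[Proposition \ref{pro: axioms}, Theorem \ref{thm: main}]
The map $M\mapsto\cl_M$ is a bijection from the valuated matroids on $E$ to the
algebraic closure operators $\cl$ on $\hat E$ such that, for all
$S\subseteq\hat E$, $x,y\in E$ and $a,b\in\T$:
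\begin{enumerate}
\item $\zero\in\cl(\emptyset)$;
\item $\cl(aS)=a\,\cl(S)$ if $a\ne0$;
\item $\cl(S)$ is downward closed;
\item if $ax\in\cl(S\cup\{by\})$, then $ax\in\cl(S\cup\{cy\})$ and
$cy\in\cl(S\cup\{ax\})$ for some $c\le b$;
\item if $ax\in\cl(S\cup\{bx\})$ and $b<a$, then $ax\in\cl(S)$.
\end{enumerate}
\end{thma}

The harder half is to construct $M$ from $\cl$. In \cite{JT} this goes through
an auxiliary class of \emph{vector sets}. A vector set is extracted from a
closure relation by two nested extremal arguments, and is then cut down to one
of minimal support by rescaling and elimination \cite[Lemmas 3.14--3.17]{JT}.
Uniqueness of $M$ rests on a separate characterization of circuits
\cite[Lemma 3.12]{JT}.

We use neither vector sets nor minimization of supports. In an ordinary
matroid, the circuits through $v$ are the minimal sets $X\ni v$ with
$v\in\cl(X\setminus\{v\})$ (see \cite[Section 1.4]{Oxley}). We keep this
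description, but read ``minimal'' in the coordinatewise order. The key
observation is that the coefficient $c$ in (4) is forced: by (5), unless
$ax\in\cl(S)$, it is the \emph{least} coefficient with
$ax\in\cl(S\cup\{cy\})$. So a single pass through the coordinates reaches a
minimal $X$, and this $X$ is already a circuit. One substitution lemma then
gives both nontrivial circuit axioms, and the same description of circuits
gives uniqueness.

Jun and Tolliver apply their theorem to the module $Q_M$ of J.~and
N.~Giansiracusa \cite{GG}, extending the identification in \cite{CGM} of $Q_M$
with the lattice of flats of an ordinary matroid. (For a different
lattice-theoretic description, in the integer-valued case, see Hirai
\cite{Hirai}.) We also give a short proof of this application
\cite[Theorems C and D]{JT}. It plays no part in the proof of Theorem A.

\begin{thmb}[Lemma \ref{lem: Q}, Proposition \ref{pro: geometric}, Theorem
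\ref{thm: modules}]
For every valuated matroid $M$, the module $Q_M$ is geometric and is isomorphic
to the module of finitely generated flats. The map $M\mapsto Q_M$ induces a
bijection from projective equivalence classes of simple valuated matroids to
isomorphism classes of geometric $\T$-modules. Under it, finite ground sets
correspond to finitely generated modules.
\end{thmb}

The set $E$ may be infinite throughout; see Appendix \ref{app}. The only result
we import is the circuit axiomatization of \cite{MT}, which is also the starting
point of \cite{JT}.

\begin{rmk}
Both theorems, and the notions in them, are due to Jun and Tolliver. Lemma
\ref{lem: formula} and Proposition \ref{pro: axioms} are their Lemma 3.10 and
Proposition 3.11; the first is proved here by adjoining one element at a time,
and the second essentially as they prove it. Lemma \ref{lem: substitution} is a
variant of their Lemma 3.15. Lowering a coefficient by (4), and rescaling one
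set until it touches another, occur in their Lemmas 3.14 and 3.16. Our
contribution is Lemma \ref{lem: minimal} and the resulting direct construction
of the inverse map. According to \cite[Remark 1.1]{JT}, Anderson \cite{Anderson}
obtained a similar theorem for closure operators on the poset of maps
$E\to\T$. We know that work only through their account, and have not compared
its proof with ours.
\end{rmk}

\section{Preliminaries}

\subsection{The tropical semifield and closure operators}

The semifield $\T=\mathbb{R}\cup\{-\infty\}$ has maximum as its sum and real
addition as its product. Every $\T$-module is ordered by
$p\le q\iff p+q=q$, and its sum is the join for this order. The free module
$\TE$ consists of the finitely supported functions $X:E\to\T$, and its order is
coordinatewise.

\begin{notation}
\leavevmode
\begin{enumerate}
\item For $S\subseteq\hat E$, the set $S\dn$ consists of $\zero$ and all
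elements lying below a member of $S$.
\item We identify $X\in\TE$ with the set $\{X_xx\mid X_x\neq0\}\subseteq\hat E$,
which contains at most one multiple of each $x\in E$. Thus $X\le Y$ means
$X\subseteq Y\dn$, and $X+Y\subseteq X\cup Y\subseteq(X+Y)\dn$.
\item We omit braces around single elements, as in $S\cup v$ and
$X\setminus v$. For $v=ax\in X$, the function $X\setminus v$ is obtained by
setting the $x$-coordinate of $X$ to $0$.
\end{enumerate}
\end{notation}

A \emph{closure operator} on $\hat E$ is a monotone map $\cl$ on its subsets
with $S\subseteq\cl(S)=\cl(\cl(S))$. It is \emph{algebraic} if each element of
$\cl(S)$ lies in the closure of a finite subset of $S$.

\subsection{Valuated matroids}

We work with the circuit axioms, written in the notation above.

\begin{mydef}\label{def: matroid}
A \emph{valuated matroid} $M$ on $E$ is given by a subset of $\TE$, whose members
are called \emph{circuits}, satisfying the following conditions.
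\begin{enumerate}
\item[(VC1)] Circuits are nonzero.
\item[(VC2)] If $C,D$ are circuits and $\supp(D)\subseteq\supp(C)$, then
$\supp(D)=\supp(C)$.
\item[(VC3)] If $C$ is a circuit and $a\ne0$, then $aC$ is a circuit.
\item[(VCE)] If $C,D$ are circuits, $u\in C\cap D$ and $v\in C\setminus D\dn$,
then there is a circuit $Z$ with $v\in Z$ and $Z\le(C+D)\setminus u$.
\end{enumerate}
\end{mydef}

In coordinates, (VCE) says that if $C_y=D_y\ne0$ and $C_x>D_x$, then some circuit
$Z\le\max(C,D)$ has $Z_y=0$ and $Z_x=C_x$. For finite $E$, Murota and Tamura
\cite[Theorem 3.1]{MT} proved that these families are exactly the families of
circuits of the valuated matroids of \cite{DW}, and that the circuits determine
the valuation on bases up to a common scalar. As usual, we identify valuations
that differ by such a scalar.

We call $M$ \emph{simple} if every circuit has at least three elements. A
\emph{projective equivalence} from $M$ on $E$ to $M'$ on $E'$ is a map
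$ax\mapsto a\,s(x)\phi(x)$, with $\phi:E\to E'$ bijective and
$s:E\to\T^\times$, that carries the circuits of $M$ onto those of $M'$.

\section{The closure cryptomorphism}

Numbers (1)--(5) refer to the conditions of Theorem A. We first go from
circuits to closure.

\begin{mydef}[{\cite[Definitions 3.5 and 3.7]{JT}}]\label{def: flat}
A \emph{flat} of $M$ is a nonempty downward closed set $F\subseteq\hat E$ such
that $C\setminus v\subseteq F$ implies $v\in F$ for every circuit $C$ and every
$v\in C$. We let $\cl_M(S)$ be the intersection of the flats containing $S$.
\end{mydef}

\begin{lem}\label{lem: formula}
For every $S\subseteq\hat E$, the set $\cl_M(S)$ is equal to
\[
S^*:=S\dn\cup\{v\mid v\in C\text{ and }C\setminus v\subseteq S\dn
\text{ for some circuit }C\}.
\]
\end{lem}

\begin{proof}
Every flat containing $S$ contains $S^*$, so it suffices to show that $S^*$ is a
flat. It is downward closed by (VC3). We claim that
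\[
(S\cup w)^*=S^*\quad\text{for all }w\in S^*.
\]
Suppose that $v\in(S\cup w)^*\setminus S^*$. As $(S\cup w)\dn\subseteq S^*$, there
is a circuit $C\ni v$ with $C\setminus v\subseteq(S\cup w)\dn$. Since
$v\notin S^*$, some $u\in C\setminus v$ lies outside $S\dn$. Any such element is
below $w$, so $u$ is unique and $u\in S^*\setminus S\dn$. Choose a circuit
$D\ni u$ with $D\setminus u\subseteq S\dn$. Then $D\dn\subseteq S^*$, so
$v\notin D\dn$, and (VCE) gives a circuit $Z\ni v$ with
$Z\le(C+D)\setminus u$. All elements of $C\cup D$ other than $u,v$ lie in $S\dn$.
Hence $Z\setminus v\subseteq S\dn$ and $v\in S^*$, a contradiction.

Now let $C$ be any circuit with $v\in C$ and $C\setminus v\subseteq S^*$. Adjoining
the elements of $C\setminus v$ to $S$ one at a time, we get
$v\in(S\cup(C\setminus v))^*=S^*$.
\end{proof}

\begin{pro}\label{pro: axioms}
The map $\cl_M$ is an algebraic closure operator satisfying \textup{(1)--(5)}.
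\end{pro}

\begin{proof}
By its definition, $\cl_M$ is a closure operator satisfying (1) and (3). By
Lemma \ref{lem: formula} and (VC3), it is algebraic and satisfies (2).

Let $v=ax\in\cl_M(S\cup by)$. If $v\in\cl_M(S)$, then (4) holds with $c=0$ and
(5) is clear. If $v\le by$ and $v\neq\zero$, then $x=y$ and $a\le b$, so (4) holds
with $c=a$ and (5) is vacuous. Otherwise Lemma \ref{lem: formula} gives a circuit
$C\ni v$ such that $C\setminus v$ has exactly one element $cy$ outside $S\dn$,
and $c\le b$. This circuit gives both inclusions in (4). It also forces
$x\ne y$, so (5) is again vacuous.
\end{proof}

We now go from closure to circuits. In the next definition and the two lemmas
after it, $\cl$ is an algebraic closure operator satisfying (1)--(5). Note that
$\cl(S\dn)=\cl(S)$ by (1) and (3).

\begin{mydef}
A function $X\in\TE$ is a \emph{witness} for $v$ if $v\in X$ and
$v\in\cl(X\setminus v)$. It is a \emph{minimal witness} for $v$ if no other
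witness $Y$ for $v$ satisfies $Y\le X$. We let $\mathcal{C}(\cl)$ be the set of
all functions that are a minimal witness for some $v$.
\end{mydef}

\begin{lem}\label{lem: minimal}
\leavevmode
\begin{enumerate}
\item[(a)] Every witness $X$ for $v$ lies above a minimal witness for $v$.
\item[(b)] A minimal witness $C$ for $v$ is a witness for every $u\in C$.
\end{enumerate}
\end{lem}

\begin{proof}
(a): Let $by\in X\setminus v$ and $S=X\setminus\{v,by\}$. We claim that there is
a least $t\in\T$ with $v\in\cl(S\cup ty)$. If $v\in\cl(S)$, it is $0$.
Otherwise, take $c$ as in (4). If $v\in\cl(S\cup ty)$ with $t<c$, then
\[
cy\in\cl(S\cup v)\subseteq\cl(S\cup ty).
\]
So $cy\in\cl(S)$ by (5), and $v\in\cl(S\cup cy)=\cl(S)$, a contradiction. Thus
$c$ is least.

Visit the elements of $X\setminus v$ in turn, each time lowering the coefficient
to the least value that leaves a witness for $v$. Since $\cl$ is monotone and
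$\cl(S\dn)=\cl(S)$, a coefficient that cannot be lowered still cannot be lowered
after others have decreased. The final witness is therefore minimal.

(b): Let $u=by\in C\setminus v$ and $S=C\setminus\{u,v\}$. By (4), there is
$c\le b$ with $v\in\cl(S\cup cy)$ and $cy\in\cl(S\cup v)$. Minimality forces
$c=b$, so $u\in\cl(C\setminus u)$.
\end{proof}

\begin{lem}[Substitution]\label{lem: substitution}
Let $X$ be a witness for $v$ and $Y$ a witness for $u$. If $u\in X$ and
$v\notin Y\dn$, then $(X+Y)\setminus u$ is a witness for $v$.
\end{lem}

\begin{proof}
Write $v=ax$ and $b=Y_x$, so that $b<a$. Then $u$ and $v$ are distinct elements
of $X+Y$. Put $S=(X+Y)\setminus\{u,v\}$. The set $\cl(S\cup bx)$ contains
$Y\setminus u$, hence $u$, hence $X\setminus v$, hence $v$. By (5),
$v\in\cl(S)$.
\end{proof}

\begin{mythm}\label{thm: main}
Let $\cl$ be an algebraic closure operator on $\hat E$ satisfying
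\textup{(1)--(5)}. There is exactly one valuated matroid $M$ on $E$ with
$\cl_M=\cl$, and its set of circuits is $\mathcal{C}(\cl)$.
\end{mythm}

\begin{proof}
\underline{Circuit axioms}: By Lemma \ref{lem: minimal}(b), each member of
$\mathcal{C}(\cl)$ is a witness for all of its elements. Axiom (VC1) is clear, and
(VC3) follows from (2). Axiom (VCE) is Lemma \ref{lem: substitution} followed by
Lemma \ref{lem: minimal}(a).

For (VC2), let $C$ be a minimal witness for $v$, and let $D\in\mathcal{C}(\cl)$
have $\supp(D)\subseteq\supp(C)$. After multiplying $D$ by
$\min_{y\in\supp(D)}C_y/D_y$, we have $D\le C$ and there is some $u\in C\cap D$.
If $v\notin D$, then $v\notin D\dn$, and Lemma \ref{lem: substitution} makes
$(C+D)\setminus u=C\setminus u$ a witness for $v$, contrary to minimality. So
$v\in D$. Then $D$ is a witness for $v$, and $D=C$ by minimality. Hence
$\mathcal{C}(\cl)$ defines a valuated matroid $M$.

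\underline{Closure}: By (1), (3) and Lemma \ref{lem: minimal}(b), $\cl(S)$ is a
flat of $M$, so $\cl_M(S)\subseteq\cl(S)$. Conversely, let
$v=ax\in\cl(S)\setminus S\dn$. Take a finite subset of $S$ whose closure contains
$v$, and let $X\in\TE$ be its sum. Then $X\subseteq S$, $v\in\cl(X)$ and $X_x<a$.
By (5), $X+v$ is a witness for $v$. A minimal witness $C$ for $v$ below it is a
circuit with $C\setminus v\subseteq S\dn$, so $v\in\cl_M(S)$.

\underline{Uniqueness}: Let $M'$ be any valuated matroid with $\cl_{M'}=\cl$.
Every circuit of $M'$ through $v$ is a witness for $v$, and by Lemma
\ref{lem: formula} every witness for $v$ lies above such a circuit. Moreover,
distinct circuits through $v$ are incomparable: if $D\le C$ and $D\ne C$, then
$C\setminus D\dn\neq\emptyset$, and (VCE) gives a circuit below $C\setminus v$,
contrary to (VC2). So the circuits of $M'$ through $v$ are exactly the minimal
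witnesses for $v$, and $M'=M$.
\end{proof}

Together with Proposition \ref{pro: axioms}, this proves Theorem A.

\begin{rmk}
The least coefficient in Lemma \ref{lem: minimal} is supplied by (4), so no
completeness property of $\mathbb{R}$ is needed. With Definition
\ref{def: matroid} as the definition, the proof works over any totally ordered
abelian group. For the trivial group it is the classical argument for matroids.
\end{rmk}

\section{Geometric modules and simple valuated matroids}

We turn to Theorem B, beginning with the definitions from \cite[Section 4]{JT}.

\begin{mydef}
Let $N$ be an $\T$-module.
\begin{enumerate}
\item[(a)] An element $q$ is an \emph{atom} if $a\mapsto aq$ is a bijection from
$\{a\mid a\le1\}$ to $\{r\mid r\le q\}$. The module is \emph{atomic} if each
element is a finite sum of atoms.
\item[(b)] We write $p\preceq q$ if $p\le q$ and each $r$ with $p\le r\le q$
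equals $p+aq$ for some $a\le1$. The module is \emph{semimodular} if
$p\preceq q$ implies $p+r\preceq q+r$ for all $r$.
\item[(c)] The module is \emph{strongly torsion-free} if $p\le q$, $a<b\le1$ and
$p+aq=p+bq$ together imply $bq\le p$.\footnote{The further requirement in
\cite{JT}, that $aq\neq0$ for nonzero $a$ and $q$, is automatic over a
semifield.}
\end{enumerate}
We call $N$ \emph{geometric} if it has all three properties.
\end{mydef}

The module $Q_M$ is the quotient of $\TE$ by the congruence generated by the
\emph{bend relations} $C\sim C\setminus v$, for circuits $C$ and $v\in C$. We write
$[X]$ for the class of $X$.

\begin{lem}\label{lem: Q}
For $X,Y\in\TE$, we have $[X]\le[Y]$ if and only if $X\subseteq\cl_M(Y)$. Hence
$[X]\mapsto\cl_M(X)$ identifies $Q_M$ with the module of finitely generated flats,
whose sum is the join.
\end{lem}

\begin{proof}
By the bend relations, $\{v\in\hat E\mid[v]\le[Y]\}$ is a flat. It contains $Y$
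and therefore $\cl_M(Y)$, which proves the ``if'' part. Conversely,
$\cl_M(X+Y)=\cl_M(X\cup Y)$ and (2) show that having the same closure is a
congruence on $\TE$. It contains the bend relations. So $[X+Y]=[Y]$ implies
$X\subseteq\cl_M(X+Y)=\cl_M(Y)$.
\end{proof}

\begin{pro}\label{pro: geometric}
The module $Q_M$ is geometric.
\end{pro}

\begin{proof}
Call the images of elements of $\hat E$ \emph{points}. Every element of $Q_M$ is
a sum of points. By Lemma \ref{lem: Q}, conditions (4) and (5) say the following
for $p\in Q_M$ and points $u,v$:
\begin{enumerate}
\item[($4'$)] if $v\le p+u$, then $p+v=p+cu$ for some $c\le1$;
\item[($5'$)] if $v\le p+tv$ with $t<1$, then $v\le p$.
\end{enumerate}

\underline{Semimodularity}: It suffices to show that $p\preceq q$ if and only if
$q=p+u$ for a point $u$, since the latter condition survives adding $r$. Let
$q=p+u$ and $p\le r\le q$, and write $r$ as a sum of points $v_i$. By ($4'$),
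$p+v_i=p+c_iu$, so $r=p+cu=p+cq$ with $c=\max c_i\le1$. Conversely, let
$p\preceq q$ and write $q$ as a sum of points $u_i$. Then $p+u_i=p+a_iq$, and if
$a_j$ is the largest of the $a_i$, summing gives $q=p+a_jq=p+u_j$.

\underline{Strong torsion-freeness}: We show that $q\le p+tq$ with $t<1$ implies
$q\le p$, by induction on the number of points needed to write $q$. The case
$q=0$ is clear. Let $q=u+q'$, where $u$ is a point and $q'$ needs fewer points.
Since $u\le p+tq'+tu$, condition ($5'$) gives $u\le p+tq'$, and hence
$q\le p+tq'$. By induction $q'\le p$, so $q\le p$. Now $p+aq=p+bq$ with $a<b$
gives $bq\le p+(a/b)bq$, and thus $bq\le p$.

\underline{Atomicity}: A nonzero point $u$ satisfies $0\preceq u$, and
$a\mapsto au$ is injective on $\{a\mid a\le 1\}$ by strong torsion-freeness with
$p=0$. So $u$ is an atom.
\end{proof}

\begin{mythm}\label{thm: modules}
Every geometric module $N$ is isomorphic to $Q_M$ for a simple valuated matroid
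$M$, which is unique up to projective equivalence. The ground set of $M$ is finite
if and only if $N$ is finitely generated.
\end{mythm}

\begin{proof}
By Lemma \ref{lem: formula}, $M$ is simple if and only if $\cl_M(u)=\{u\}\dn$ for
all $u\in\hat E$.

\underline{Existence}: Nonzero scalars act on $N$ by automorphisms, so they
permute the atoms. This action is free by the definition of an atom. Choose a set
$E$ of orbit representatives. Then $\hat E$, with its order, is identified with the
set of atoms together with $0$. Let $\cl(S)$ consist of the $v\in\hat E$ that lie
below a finite sum of elements of $S$. This is an algebraic closure operator
satisfying (1)--(3).

Let $p$ be such a sum and $u,v\in\hat E$. Suppose $v\le p+u$. Since $0\preceq u$,
semimodularity gives $p\preceq p+u$, so $p+v=p+c(p+u)=p+cu$ for some $c\le1$. This
proves (4). Suppose $v\le p+tv$ with $t<1$. Then $q=p+v$ satisfies $p+tq=p+q$, so
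$q\le p$ by strong torsion-freeness. This proves (5).

By Theorem A, $\cl=\cl_M$ for some $M$, and $M$ is simple because
$\cl(u)=\{u\}\dn$. The natural map $\pi:\TE\to N$ is onto, and $\pi(X)\le\pi(Y)$
if and only if $X\subseteq\cl(Y)$. By Lemma \ref{lem: Q}, it induces an isomorphism
$Q_M\cong N$.

\underline{Uniqueness}: Let $M$ be simple. By Lemma \ref{lem: Q}, $\hat E$ embeds
in $Q_M$ as a poset. Its nonzero elements are atoms. Conversely, an atom lies
above a nonzero point, and so is a multiple of that point. Thus $\hat E$ consists
of $0$ and the atoms, and Lemma \ref{lem: Q} expresses $\cl_M$ through the order of
$Q_M$. If $M'$ is also simple, an isomorphism $Q_M\to Q_{M'}$ therefore restricts to
a bijection $\hat E\to\hat{E'}$ that preserves scalar multiplication and closure.
It preserves minimal witnesses, so by Theorem \ref{thm: main} it is a projective
equivalence. In the other direction, a projective equivalence matches up the bend
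relations, and so induces an isomorphism of modules.

\underline{Finite generation}: The set $E$ generates $Q_M$. If $Q_M$ is finitely
generated, then some finite $E_0\subseteq E$ generates it. Each $x\in E$ then lies
above a nonzero multiple of some $y\in E_0$. As $M$ is simple, $x=y$, so $E=E_0$.
\end{proof}

\appendix

\section{Infinite ground sets}\label{app}

In \cite[Appendix A]{JT}, a valuated matroid on an infinite set $E$ is a family of
valuated matroids $M|_A$, indexed by the finite subsets $A\subseteq E$ and
compatible with restriction. This agrees with Definition \ref{def: matroid}.
Indeed, the circuits of a restriction to $A$ are the circuits supported in $A$, and
each instance of a circuit axiom takes place in a finite subset of $E$. So
collecting the circuits of all the $M|_A$ gives a family as in Definition
\ref{def: matroid}, and each such family arises exactly once. The closure of $S$ is
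defined there as $\bigcup_A\cl_{M|_A}(S\cap\hat A)$, which equals $S^*=\cl_M(S)$ by
Lemma \ref{lem: formula}. Hence Theorems A and B include the infinite versions
stated in that appendix.

\begin{thebibliography}{CGM20}

\bibitem[And]{Anderson}
N.~Anderson, Ph.D. thesis, as cited in \cite[Remark 1.1]{JT}.

\bibitem[CGM20]{CGM}
C.~Crowley, N.~Giansiracusa, and J.~Mundinger, \emph{A module-theoretic approach
to matroids}, J. Pure Appl. Algebra \textbf{224} (2020), 894--916.

\bibitem[DW92]{DW}
A.~W.~M. Dress and W.~Wenzel, \emph{Valuated matroids}, Adv. Math. \textbf{93}
(1992), 214--250.

\bibitem[GG18]{GG}
J.~Giansiracusa and N.~Giansiracusa, \emph{A Grassmann algebra for matroids},
Manuscripta Math. \textbf{156} (2018), 187--213.

\bibitem[Hir19]{Hirai}
H.~Hirai, \emph{Uniform semimodular lattices and valuated matroids}, J. Combin.
Theory Ser. A \textbf{165} (2019), 325--359.

\bibitem[JT26]{JT}
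J.~Jun and J.~Tolliver, \emph{Closure operators and geometric modules of valuated
matroids}, arXiv:2606.18562 (2026).

\bibitem[MR20]{MR}
D.~Maclagan and F.~Rinc\'on, \emph{Tropical schemes, tropical cycles, and valuated
matroids}, J. Eur. Math. Soc. \textbf{22} (2020), 777--796; arXiv:1401.4654.

\bibitem[MT01]{MT}
K.~Murota and A.~Tamura, \emph{On circuit valuation of matroids}, Adv. in Appl.
Math. \textbf{26} (2001), 192--225.

\bibitem[Oxl11]{Oxley}
J.~Oxley, \emph{Matroid Theory}, 2nd ed., Oxford University Press, 2011.

\bibitem[Spe08]{Speyer}
D.~E. Speyer, \emph{Tropical linear spaces}, SIAM J. Discrete Math. \textbf{22}
(2008), 1527--1558.

\end{thebibliography}

\end{document}
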